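# Exact narrow-slit limit of the cooling state of a strongly confined granular gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-similar cooling state of inelastic hard spheres between two plates less than two diameters apart is studied without any closure approximation, using the Boltzmann equation to lowest order in the density. The state is proved to exist for every coefficient of restitution $\alpha<1$ and every such width. It is then determined exactly when $1-\alpha$ and the reduced gap $\epsilon$ both tend to zero, with an arbitrary ratio $\lambda=(1-\alpha)/\epsilon$. The distribution of the vertical velocity is the exponential of a quartic polynomial. It is Gaussian only for $\lambda\to0$, becomes bimodal at $\lambda\simeq0.823$, and tends to two delta peaks for $\lambda\to\infty$. The temperature ratio and the cooling rate are obtained together with their first corrections in the inelasticity. The correction to the temperature ratio differs from the Gaussian prediction.

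## I. Introduction

A gas of inelastic particles has no equilibrium state. Its place in kinetic theory is taken by a cooling state, whose distribution depends on time only through the granular temperature. In bulk systems this state is accurately described by a Sonine expansion [1]. It is known to exist and to become Maxwellian in the elastic limit [2].

Brey, García de Soria, and Maynar [3] introduced the corresponding state for spheres of diameter $\sigma$ between two plates a distance $h<2\sigma$ apart. They assumed its existence and computed the cooling rate and the ratio $\gamma$ of the vertical to the horizontal temperature. Their calculation replaces the local density by its average, uses a two-temperature Gaussian, and truncates an expansion in $\epsilon=(h-\sigma)/\sigma$. The first step has since been put on a systematic footing, because the distribution is uniform across the slit to lowest order in the density [4]. Other studies of confined granular gases have also used Gaussians [5] or a model kinetic equation [6]. Deviations from a Gaussian have been seen in simulations of a confined intruder with a large vertical temperature [7].

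The aim here is to remove the existence assumption, the Gaussian approximation, and the truncation. The Gaussian turns out to fail at leading order for narrow slits and weak inelasticity, unless $1-\alpha\ll\epsilon$. The reason is that the linear friction on the vertical velocity is almost cancelled by the rescaling due to cooling. The shape of the distribution is then decided by two small effects, velocity diffusion and a cubic friction. When the latter dominates there are two delta peaks, as is known for quasielastic hard rods on a line [8].

The plan of the paper is as follows. The kinetic equation and the existence result are presented in Sec. II. The horizontal velocities and their correlation with the vertical motion are analyzed in Sec. III. The vertical distribution is derived in Sec. IV, and the temperature ratio and the cooling rate in Sec. V. Section VI discusses the scope of the results. The existence proof and the bounds controlling all remainders are given in the Appendices.

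## II. Boltzmann equation and cooling state

Consider $N$ smooth spheres of mass $m$ between two elastic plates of area $A$, with $0<\epsilon<1$. Let $\delta=1-\alpha$ and $\beta=(1+\alpha)/2$. To lowest order in $N\sigma^2/A$, a horizontally homogeneous gas obeys the Boltzmann equation of Ref. [3] averaged over the heights of both colliding particles [4,5]. The unit vector joining their centers is then

$$\hat{\boldsymbol\sigma}=(\varkappa\,\mathbf n,\ \epsilon r),\qquad \varkappa=(1-\epsilon^2r^2)^{1/2}. \tag{1}$$

Here $\mathbf n$ is uniform on the horizontal unit circle, and $r$ has density $1-|r|$ on $[-1,1]$. The second and fourth moments of $r$ are $1/6$ and $1/15$.

Velocities are measured in units of $(T_=/m)^{1/2}$, where $T_=(t)$ is the horizontal temperature. They are written $\mathbf v=(\mathbf c,w)$, with $\mathbf c$ horizontal, and $W\equiv\epsilon w$. The normal relative velocity of two particles is

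$$x=\varkappa a+y,\qquad a=(\mathbf c_1-\mathbf c)\cdot\mathbf n,\qquad y=r(W_1-W).$$

The velocity after the collision is $\tilde{\mathbf v}=\mathbf v+\beta x\hat{\boldsymbol\sigma}$, that is,

$$\tilde{\mathbf c}=\mathbf c+\beta\varkappa x\,\mathbf n,\qquad \tilde w=w+\beta\epsilon r x. \tag{2}$$

A *cooling state* is a probability distribution $F$ of $\mathbf v$, with finite moments, invariant under horizontal rotations and under $w\to-w$, such that

$$\xi\,\langle\mathbf v\cdot\nabla\chi\rangle+\big\langle|x|\,[\chi(\tilde{\mathbf v})-\chi(\mathbf v)]\big\rangle=0 \tag{3}$$

for every $C^1$ function $\chi$ with polynomially bounded gradient. Brackets average over $\mathbf n$, $r$, and independent $\mathbf v,\mathbf v_1$ distributed according to $F$. The same average at fixed $\mathbf v$ is denoted by $E$. The normalization, the temperature ratio, and the cooling rate $\zeta=-d\ln T_=/dt$ are

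$$\langle c^2\rangle=2,\qquad \gamma=\langle w^2\rangle,\qquad \zeta=2\pi\sigma\frac NA\Big(\frac{T_=}{m}\Big)^{1/2}\xi. \tag{4}$$

The choices $\chi=v^2$ and $\chi=w^2$ give

$$2\xi(\gamma+2)=\beta(1-\beta)\langle|x|^3\rangle,\qquad 2\xi\gamma=\beta\langle yx|x|\rangle-\beta^2\epsilon^2\langle r^2|x|^3\rangle. \tag{5}$$

A cooling state will be called *slow* if $\xi\le\epsilon^2$. The following is proved in Appendix A.

*A cooling state with a probability density exists for all $0\le\alpha<1$ and $0<\epsilon<1$. If $\delta$ and $\epsilon$ are small enough, whatever their ratio, a slow one exists.*

It will be found in Sec. IV that slow states have $\xi<\epsilon^2/2$ for small $\delta$ and $\epsilon$. Since $\xi=0$ at $\alpha=1$, every continuous branch of cooling states issuing from equilibrium remains slow in that region.

From now on, $F$ runs through an arbitrary sequence of slow states with $\delta\to0$ and $\epsilon\to0$. All the estimates are therefore uniform in the state and in $\lambda=\delta/\epsilon$. Define

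$$u=w/\sqrt\gamma,\qquad \theta=\epsilon^2\gamma,\qquad Z=1+|\mathbf c|+|W|,$$

so that $W=\sqrt\theta\,u$. The letter $C$ denotes positive constants independent of the state, $Z^*$ denotes some fixed power of $Z$, and $\mathcal R$ denotes a remainder $o(\theta)+O(\epsilon^2)$. It is shown in Appendix B that, for every $k$,

$$\langle Z^k\rangle\le C,\qquad \gamma\ge1/C,\qquad \delta+\epsilon^2\le C\theta,\qquad \theta\to0, \tag{6}$$

and that the distribution of $\mathbf c$ tends to $M=e^{-c^2/2}/2\pi$. Appendix D proves the more delicate bound

$$\langle|u|^k\rangle\le C. \tag{7}$$

## III. Horizontal velocities

A particle that moves fast vertically is slightly hotter horizontally. This correlation is of order $\theta$, but it has to be computed because it contributes to the cubic friction.

Let $\mathcal C_k$ be the space of isotropic $C^2$ functions of $\mathbf c$, with norm

$$\|f\|_k=\sup_{\mathbf c}\ (1+c)^{-k}\max\{|f|,|\nabla f|,\|\nabla\nabla f\|\}.$$

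For $\chi\in\mathcal C_k$ and $c_n=\mathbf c\cdot\mathbf n$, put

$$H(b)=|b-c_n|\,\big[\chi(\mathbf c+(b-c_n)\mathbf n)-\chi(\mathbf c)\big].$$

This function is $C^1$, and $H''$ is continuous except for a jump at $b=c_n$. Let $p$ be the density of $\mathbf c_1\cdot\mathbf n$ and $p_0$ the standard Gaussian. Define

$$L_p\chi=E\!\int\! db\,p(b)H(b),\qquad \mathcal L_W\chi=E\big[|x|(\chi(\tilde{\mathbf c})-\chi(\mathbf c))\big]=E\,\frac{H(c_n+\beta\varkappa x)}{\beta\varkappa}. \tag{8}$$

Thus $\mathcal L_W$ is the true collision operator acting on functions of $\mathbf c$, while $L\equiv L_{p_0}$ is the Boltzmann–Lorentz operator of elastic hard disks.

Let $\rho$ be an independent copy of $r$. The even part of $H(b+t)-H(b)$ in $t$ is the average of $t^2H''(b+\rho t)/2$. The symmetries $r\to-r$ and $W_1\to-W_1$ then give

$$(\mathcal L_W-\mathcal L_0)\chi=\frac{W^2}{2}E\big[\beta\varkappa r^2H''\big(c_n+\beta\varkappa(\varkappa a+rW_1+r\rho W)\big)\big], \tag{9}$$

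$$\begin{aligned}(\mathcal L_0-L_p)\chi={}&\frac12E\big[W_1^2\beta\varkappa r^2H''\big(c_n+\beta\varkappa(\varkappa a+r\rho W_1)\big)\big]\\&-\frac\delta2E\big[a|a|\,\mathbf n\cdot\nabla\chi(\mathbf c+a\mathbf n)\big]+O\big((\delta^2+\epsilon^2)Z^*\|\chi\|_k\big).\end{aligned}\tag{10}$$

A smooth even function $\psi(w)$, possibly depending on the state, is said to have *degree* $j$ if $|\psi|+|w\psi'|+|\psi''|\le C(1+|u|^j)$. Correlations with such functions are obtained by the perturbed test function method [9].

Given $f\in\mathcal C_{k+1}$ with $k\ge3$, Appendix C provides a solution of $L\chi=\langle f\rangle_M-f$ with $\|\chi\|_k\le C\|f\|_{k+1}$. Insert $\chi(\mathbf c)[\psi(w)-\langle\psi\rangle]$ in Eq. (3). The first-order change of $\psi$ contributes $\beta\epsilon\langle\psi' E[rx|x|\chi(\tilde{\mathbf c})]\rangle$. The inner average vanishes at $W=0$ by the symmetry $(r,W_1)\to(-r,-W_1)$, so it is $O(\epsilon|w|Z^*)$. The second-order change of $\psi$ and the term proportional to $\xi$ also carry a factor $\epsilon^2$. Hence

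$$\begin{aligned}\operatorname{Cov}(f,\psi)={}&\operatorname{Cov}(L_{p-p_0}\chi,\psi)+\operatorname{Cov}\big((\mathcal L_W-L_p)\chi,\psi\big)\\&+O\big(\epsilon^2\|\chi\|_k\langle(1+|u|^j)Z^*\rangle\big).\end{aligned}\tag{11}$$

There is a similar identity for $[f]\equiv\langle f\rangle-\langle f\rangle_M$. Let $\Lambda$ be the linearized Boltzmann operator of elastic hard disks. By bilinearity, $\langle L_p\chi\rangle=[\Lambda\chi]+[L_{p-p_0}\chi]$. Now choose $\chi$ so that $\Lambda\chi+f$ is a combination of $1$ and $c^2$ (Appendix C). Since $[1]=[c^2]=0$, Eq. (3) gives

$$[f]=[L_{p-p_0}\chi]+\langle(\mathcal L_W-L_p)\chi\rangle+O(\epsilon^2\|\chi\|_k). \tag{12}$$

From these two identities, Appendix D obtains

$$|[f]|+|\operatorname{Cov}(f,\psi)|\le C\theta\|f\|_{k+1}. \tag{13}$$

Because $\|L_{p-p_0}\chi\|_{k+1}\to0$, the first terms on the right of Eqs. (11) and (12) are $o(\theta)$.

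Equation (13) also shows that the distribution of $\mathbf c_1$ weighted by $u_1^2$ tends to $M$. The jump of $H''$ has zero probability under $M$, so the limit can be taken in Eqs. (9) and (10). Using Eqs. (6) and (7), one has, in mean square,

$$(\mathcal L_W-L_p)\chi=\frac{\theta}{12}(1+u^2)S_1(c)-\frac\delta2S_2(c)+\mathcal R. \tag{14}$$

Here $S_1=E_M H''(\mathbf c_1\cdot\mathbf n)$ and $S_2=E_M[a|a|\,\mathbf n\cdot\nabla\chi(\mathbf c+a\mathbf n)]$ are continuous and polynomially bounded. By Eq. (13) and approximation, their covariances with $\psi$ and with $u^2\psi$ tend to zero.

Write $b=\mathbf c_1\cdot\mathbf n$. Gaussian integrations by parts turn the averages of $S_1$ and $S_2$ into $\langle(b^2-1)H(b)\rangle_M$ and $\langle(b+c_n)a|a|\chi(\mathbf c+a\mathbf n)\rangle_M$. Interchanging $b$ and $c_n$ shows that they are equal:

$$\langle S_1\rangle_M=\langle S_2\rangle_M=\langle(c_n^2-b^2)|a|\,\chi(\mathbf c)\rangle_M=-\langle c^2L\chi\rangle_M. \tag{15}$$

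This equality is related to the fact that an inelastic particle in a Maxwellian bath has a Maxwellian steady state [10].

Three consequences follow. First, take $\chi=c^2$, for which $\langle L_p\chi\rangle=0$, $\langle\mathcal L_W\chi\rangle=O(\epsilon^2)$, and the quantity (15) is positive. Averaging Eq. (14) gives

$$\theta=3\delta+\mathcal R. \tag{16}$$

In particular, $\mathcal R=o(\delta)+O(\epsilon^2)$. Second, the heating and inelastic terms then cancel in Eq. (12) for every $\chi$, so that

$$\langle f\rangle=\langle f\rangle_M+\mathcal R. \tag{17}$$

Unlike the bulk cooling state [1], the horizontal distribution has no correction of order $\delta$. Third, Eq. (11) becomes

$$\operatorname{Cov}(f,\psi)=\frac\theta{12}\operatorname{Cov}_M(f,c^2)\operatorname{Cov}(u^2,\psi)+\mathcal R. \tag{18}$$

The case needed below is the collision frequency $\nu_F(c)=E|a|$. It converges in $\mathcal C_4$ to $\nu(c)=E_M|a|$ (Appendix D). Under $M$ the variable $a$ is Gaussian with variance 2, so

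$$\bar\nu\equiv\langle|a|\rangle_M=2/\sqrt\pi,\qquad \langle|a|^3\rangle_M=4\bar\nu,\qquad \operatorname{Cov}_M(\nu,c^2)=\tfrac14\operatorname{Cov}_M(|a|,a^2)=\bar\nu/2.$$

Also $\langle\nu_F\rangle-\bar\nu=[\nu_F]+[\nu]$, and likewise for $|a|^3$. Equations (13), (17), and (18) then yield

$$\langle\nu_F\rangle=\bar\nu+\mathcal R,\qquad \langle|a|^3\rangle=4\bar\nu+\mathcal R,\qquad \operatorname{Cov}(\nu_F,\psi)=\frac{\bar\nu\theta}{24}\langle(u^2-1)\psi\rangle+\mathcal R. \tag{19}$$

## IV. Vertical velocity distribution

The average $E[rx|x|]$ vanishes at $W=0$. Integrating its derivative with respect to $W$ gives

$$E\big[|x|(\tilde w-w)\big]=-2\beta\epsilon^2w\,E\big[r^2|\varkappa a+r(W_1-sW)|\big], \tag{20}$$

where $s$ is uniform on $[0,1]$. After averaging over the sign of $a$, the right side equals $-\tfrac13\beta\epsilon^2 w\,(k_\epsilon\nu_F+\bar\nu\Omega)$, with

$$k_\epsilon=6E[r^2\varkappa]=1+O(\epsilon^2),\qquad \Omega=\frac6{\bar\nu}E\Big[r^2\big(|r(W_1-sW)|-\varkappa|a|\big)_+\Big].$$

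For an even function $\phi(w)$, and $\psi=w\phi'$, Eq. (3) therefore takes the exact form

$$\Delta\langle\psi\rangle+\mathcal D[\phi]=\frac{k_\epsilon}{\bar\nu}\operatorname{Cov}(\nu_F,\psi)+\langle\Omega\psi\rangle, \tag{21}$$

where

$$\Delta=\frac{3\xi}{\beta\bar\nu\epsilon^2}-\frac{k_\epsilon\langle\nu_F\rangle}{\bar\nu},\qquad \mathcal D[\phi]=\frac{3\big\langle|x|[\phi(\tilde w)-\phi(w)-(\tilde w-w)\phi'(w)]\big\rangle}{\beta\bar\nu\epsilon^2}.$$

The constant $\Delta$ is the difference between cooling and linear friction, and $\mathcal D$ describes diffusion. If $\ell^2\phi''$ has a fixed degree, Appendix D gives $\mathcal D[\phi]=\langle\phi''\rangle+O(\theta/\ell^2)$.

To evaluate the last term of Eq. (21), let $g=|\mathbf c_1-\mathbf c|$. The average of $(Y-\varkappa|a|)_+$ over $\mathbf n$ is at most $CY^2/g$, and it is asymptotic to $Y^2/(\pi\varkappa g)$ as $Y/g\to0$. Equation (B2) bounds $\langle g^{-5/4}\rangle$, so Hölder's inequality and Eq. (7) allow the limit to be taken inside the average. By Eq. (13), the horizontal velocities can then be averaged with $M$, for which $\langle1/\pi g\rangle_M=\bar\nu/4$. The result is

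$$\langle\Omega\psi\rangle=\frac{3\theta}{2}\big\langle r^4(u_1-su)^2\psi\big\rangle+o(\theta)=\frac\theta{30}\langle(u^2+3)\psi\rangle+o(\theta). \tag{22}$$

With $\Delta_1=\Delta-7\theta/120$, Eqs. (19), (21), and (22) combine into

$$\Delta_1\langle\psi\rangle+\langle\phi''\rangle=\frac{3\theta}{40}\langle u^2\psi\rangle+\mathcal R+O(\theta/\ell^2). \tag{23}$$

The cubic friction coefficient is $3/40=1/24+1/30$. More than half of it comes from the correlation that a factorized distribution omits. Taking $\phi=u^2/2$ and $\ell^2=\gamma$ gives

$$\Delta_1=-\frac1\gamma+\frac{3\theta}{40}\langle u^4\rangle+\mathcal R. \tag{24}$$

In particular $\Delta\le C\theta$. Hence $\xi\le[\bar\nu/3+o(1)]\epsilon^2<\epsilon^2/2$, as announced in Sec. II.

Pass to a subsequence along which $\lambda$ converges in $[0,\infty]$ and the distribution of $u$ converges to some $P$. By Eq. (7), its moments converge too. By Eq. (16), $\theta\gamma=(\theta/\epsilon)^2\to9\lambda^2$.

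Suppose first that $\lambda$ is finite. Equation (24) shows that $\gamma\Delta_1$ has a finite limit $B$. Put $\phi=\Phi(u)$ in Eq. (23) and multiply by $\gamma$. Since $\gamma\mathcal R\to0$,

$$\int dP\,\Big[\Phi''+\Big(Bu-\frac{27}{40}\lambda^2u^3\Big)\Phi'\Big]=0.$$

This also holds for odd $\Phi$, by symmetry. It is a stationary Fokker–Planck equation, whose flux vanishes because $P$ is even. Therefore $P$ has the density

$$\boxed{P_\lambda(u)\propto\exp\Big[\frac{B(\lambda)}2u^2-\frac{27}{160}\lambda^2u^4\Big]},\qquad \int du\,u^2P_\lambda=1. \tag{25}$$

The variance increases strictly with $B$, so the second condition determines $B(\lambda)$ uniquely.

Suppose next that $\lambda\to\infty$, and let $K$ be the fourth moment of $P$. Then $\Delta_1/\theta\to3K/40$. Dividing Eq. (23) by $\theta$ gives $\int dP\,(u^2-K)u\Phi'=0$. Hence $P$ puts a total mass $1/K$ at $u=\pm\sqrt K$, and the rest at the origin. To exclude the latter, use

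$$\phi=\tfrac12\ln(\ell^2+w^2),\qquad \psi=\frac{w^2}{\ell^2+w^2},\qquad \ell^2\phi''=1-3\psi+2\psi^2, \tag{26}$$

with $\ell^2=3/\Delta_1$. Since $\psi\le1$, Eq. (23) gives

$$\frac{\Delta_1}{3}\big(1+2\langle\psi^2\rangle\big)\le\frac{3\theta}{40}+o(\theta).$$

As $\ell^2/\gamma\to0$, one has $\liminf\langle\psi^2\rangle\ge1/K$. It follows that $K+2\le3$. Thus $K=1$, and $P$ consists of equal masses at $u=\pm1$. This is also the limit of $P_\lambda$ as $\lambda\to\infty$.

The subsequence was arbitrary, so the following has been proved.

*As $\delta,\epsilon\to0$, the difference $\langle G(u)\rangle-\int du\,G\,P_\lambda$ tends to zero for every continuous, polynomially bounded $G$, uniformly over slow states and over $\lambda=\delta/\epsilon$.*

The density (25) has two maxima when $B>0$. For $B=0$ its variance is $(160/27)^{1/2}\,\Gamma(3/4)/[\lambda\Gamma(1/4)]$. It is therefore bimodal precisely when

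$$\frac{1-\alpha}{\epsilon}>\lambda_c=\Big(\frac{160}{27}\Big)^{1/2}\frac{\Gamma(3/4)}{\Gamma(1/4)}\simeq0.823. \tag{27}$$

The kurtosis $K(\lambda)=\int du\,u^4P_\lambda$ equals $3$ at $\lambda=0$, is about $2.19$ at $\lambda_c$, and tends to $1$ as $\lambda\to\infty$.

## V. Temperature ratio and cooling rate

The average of $|x|^3$ over the sign of $a$ is $\varkappa^3|a|^3+3\varkappa|a|y^2+O(|y|^3)$, and $\langle y^2\rangle=\theta/3$. Equations (13) and (19) then give $\langle|x|^3\rangle=4\bar\nu(1+\theta/4)+\mathcal R$. From Eqs. (4), (5), and (16),

$$\boxed{\zeta=2\sqrt\pi\,\sigma\frac NA\Big(\frac{T_=}m\Big)^{1/2}\frac{1-\alpha^2}{\gamma+2}\Big[1+\frac34\delta+o(\delta)+O(\epsilon^2)\Big]}. \tag{28}$$

The same energy balance gives

$$\Delta=\frac{3\delta\,(1+\theta/4)}{\epsilon^2(\gamma+2)}-1+\mathcal R.$$

Comparing with Eq. (24), and recalling that $\theta/\gamma=\epsilon^2$, one finds

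$$\frac{3\delta}{\epsilon^2(\gamma+2)}+\frac1\gamma=1+\frac{9K(\lambda)-23}{120}\,\theta+\mathcal R. \tag{29}$$

The left side equals one at the positive root $\gamma_0$ of

$$(\gamma_0-1)(\gamma_0+2)=3\delta\gamma_0/\epsilon^2. \tag{30}$$

The derivative of its logarithm with respect to $\ln\gamma$ lies between $-1$ and $-\gamma/(\gamma+2)$. Equation (29) can therefore be inverted, with the result

$$\boxed{\gamma=\gamma_0\Big[1+\frac{23-9K(\lambda)}{40}\,\delta+o(\delta)+O(\epsilon^2)\Big]}. \tag{31}$$

The prediction $\gamma_G$ of Ref. [3] is the positive root of

$$(1+3\alpha)\gamma_G^2-\Big(\frac{12\delta}{\epsilon^2}+5\alpha-9\Big)\gamma_G-4(1+\alpha)=0,$$

so that $\gamma_G=\gamma_0[1+3\delta/4+O(\delta^2+\epsilon^2)]$. Its leading term is thus exact, even where the distribution is far from Gaussian. Its first correction is not:

$$\frac{\gamma_G}{\gamma}-1=\frac{7+9K(\lambda)}{40}\,\delta+o(\delta)+O(\epsilon^2). \tag{32}$$

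For $\epsilon^2\ll\delta\ll1$ it always overestimates the ratio. The relative excess is $17\delta/20$ for small $\lambda$ and $2\delta/5$ for large $\lambda$.

## VI. Discussion

The cooling state of the strongly confined gas has been shown to exist, and it has been solved for narrow slits and weak inelasticity. There are two crossovers. Equipartition is lost when $1-\alpha\sim\epsilon^2$, and the vertical distribution ceases to be Gaussian when $1-\alpha\sim\epsilon$. A hydrodynamic expansion for a narrow slit should therefore use the reference distribution (25), unless $1-\alpha\ll\epsilon$.

The results have the following limits. They concern the height-averaged equation, so the density profile across the slit, which is of higher order in the density, is not addressed. Uniqueness and stability at fixed parameters have not been proved. Additional states with $\xi>\epsilon^2$, disconnected from equilibrium, have not been excluded. The remainders are uniform, but no numerical values have been obtained for them.

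No simulations have been performed. Those of Ref. [3] used $\epsilon=0.5$ and $0.9$, which are not small, and the range $\alpha\ge0.6$ quoted there corresponds to $\lambda\le0.8$. A test of the bimodal regime requires a narrower slit, for instance $\epsilon=0.05$ with $\alpha=0.9$.

## Appendix A: Existence of the cooling state

The proof combines a fixed-point argument, as in bulk systems [2], with a moment inequality of Povzner type [11]. In this Appendix $\epsilon$ is fixed, constants may depend on it, and the normalization is $\langle v^2\rangle=1$. Multiplying all velocities by a constant multiplies $\xi$ by the same constant.

Let $\Xi(F)\ge0$ be a bounded functional, to be specified below. Define $\beta_F\in[\beta,1]$ by

$$\beta_F(1-\beta_F)=\min\{\beta(1-\beta),\ 2\Xi(F)/\langle|x|^3\rangle\}.$$

The denominator is bounded below, because $\langle x^2\rangle$ is. For small $\tau$, define a map on symmetric distributions in two steps. First, perform a collision with parameter $\beta_F$ with probability $\tau|x|/(1+\tau|\mathbf v_1-\mathbf v|)$. Second, rescale the velocities to restore $\langle v^2\rangle=1$. The scale factor is at most $(1-2\tau\Xi)^{-1/2}$.

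Let $q\ge4$ be even, and consider the angular average of $|x|(\tilde v^q+\tilde v_1^q-v^q-v_1^q)$. For $\mathbf v_1=0$ it is strictly negative, since the energy is shared and does not increase. By compactness and homogeneity, it is at most $-v^{q+1}/C$ when $v_1/v$ is small, uniformly in $\beta_F$. The same holds with the particles interchanged. When the speeds are comparable, it is at most $Cv^{q-1}v_1^2$. The collision step therefore changes $m_q=\langle v^q\rangle$ by at most

$$\tau\Big[Cm_{q-1}-\frac1C\Big\langle\frac{v^{q+1}}{1+\tau v}\Big\rangle\Big].$$

For $\tau\le1/R$, the quantity being averaged is at least $(Rv^q-R^{q+1})/2$. Taking $R$ large, there are constants $M_q\ge1$ and $\tau_q>0$ such that, for $\tau\le\tau_q$, the complete map sends $m_q$ to at most $(1-\tau)m_q+\tau M_q$.

For $\tau\le\tau_4$, consider the symmetric distributions with $m_2=1$ and with $m_q\le M_q$ for all $q$ such that $\tau\le\tau_q$. They form a nonempty, convex, weakly compact, invariant set. For the choices of $\Xi$ below, the map is continuous on it, because $m_4$ is bounded. The Schauder–Tychonoff theorem provides a fixed point $F_\tau$.

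Let $\tau\to0$ along a convergent subsequence. The limit has all its moments. Expanding the fixed-point relation to first order in $\tau$ gives Eq. (3) for smooth compactly supported $\chi$, and by approximation for all admissible $\chi$. The parameters are $\beta_F$ and

$$\xi=\min\{\beta(1-\beta)\langle|x|^3\rangle/2,\ \Xi(F)\}.$$

Thus $\beta_F=\beta$ whenever $\xi<\Xi(F)$. Neither $\langle c^2\rangle$ nor $\langle w^2\rangle$ can vanish, as is seen by taking $\chi=c^2$ or $w^2$.

To obtain existence for all parameters, choose $\Xi=5/\epsilon$. The density of $\hat{\boldsymbol\sigma}$ per unit solid angle is at most $1/(2\pi\epsilon)$. Under the measure $|x|\,d\hat{\boldsymbol\sigma}$, of mass $2\pi|\mathbf v_1-\mathbf v|$, the vector $\tilde{\mathbf v}$ is uniform on a sphere of radius $\beta_F|\mathbf v_1-\mathbf v|/2$. The mean of $1/\tilde v$ over a sphere is at most the inverse radius, so $\langle|x|/\tilde v\rangle\le4/\epsilon$. Equation (3) with $\chi=(t^2+v^2)^{-1/2}$ gives

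$$\xi\langle v^2\chi^3\rangle+\langle|x|\chi\rangle\le4/\epsilon.$$

Letting $t\to0$ shows that there is no mass at the origin, and that $\xi\le\xi\langle1/v\rangle\le4/\epsilon<\Xi$.

To obtain a slow state, choose $\Xi=\epsilon^2(\langle c^2\rangle/2)^{1/2}$. In the normalization (4), the limit is a slow state with inelasticity at most $\delta$. The bound following Eq. (24) applies to every such state. For small $\delta$ and $\epsilon$ it gives $\xi<\Xi$, so again $\beta_F=\beta$.

Finally, for a smooth compactly supported $f\ge0$, use $\chi=\int_0^Tdt\,f(e^{\xi t}\mathbf v)$ and let $T\to\infty$. This gives $\langle f\rangle\le\int_0^\infty dt\,\langle|x|f(e^{\xi t}\tilde{\mathbf v})\rangle$. For $\tilde{\mathbf v}$ on a sphere, the map $(t,\tilde{\mathbf v})\mapsto e^{\xi t}\tilde{\mathbf v}$ has nonzero Jacobian almost everywhere. Hence $F$ has a density.

## Appendix B: Basic bounds for slow states

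*Moments of $Z$.* Let $q\ge4$ be even. By Jensen's inequality, the average on the right of Eq. (20) is at least $|W|/C$. Equation (3) with $\chi=W^q$ and $\xi\le\epsilon^2$ then gives

$$\langle|W|^{q+1}\rangle\le C\langle W^q\rangle+C\epsilon^2\langle|W|^{q+1}+c^{q+1}\rangle.$$

Next, the angular average of $|x|(\tilde c^q+\tilde c_1^q-c^q-c_1^q)$ is a negative multiple of $c^{q+1}$ when $c_1=W=W_1=0$ and $\beta=\varkappa=1$. By continuity and homogeneity, for small $\delta$ and $\epsilon$ it is at most

$$-\max(c,c_1)^{q+1}/C+C\big[\min(c,c_1)^{q+1}+|W|^{q+1}+|W_1|^{q+1}\big].$$

Since $\min(c,c_1)^{q+1}\le c^{q-1}c_1^2$, it follows that $\langle c^{q+1}\rangle\le C\langle1+c^q+|W|^{q+1}\rangle$. With Young's inequality, the two estimates bound $\langle Z^{q+1}\rangle$.

*Bounds on $\theta$ and $\gamma$.* The average of $yx|x|$ over the sign of $a$ is at least $|y|^3$. Equation (5) therefore gives

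$$(\theta/3)^{3/2}\le\langle|y|^3\rangle\le(\delta/2+\epsilon^2)\langle|x|^3\rangle\to0.$$

Now use $\chi=1-\cos w$ in Eq. (3). The term with $\xi$ is $O(\epsilon^2\gamma)$, and the first-order collision term is $O(\epsilon^2\sqrt\gamma)$ by Eq. (20). The second-order term is at least

$$\tfrac12\beta^2\epsilon^2\langle r^2|x|^3(1-|w|-\epsilon|x|)\rangle\ge\epsilon^2(1/C-C\sqrt\gamma-C\epsilon).$$

Thus $\gamma\ge1/C$. The first of Eqs. (5) gives $\delta\le C\epsilon^2(\gamma+2)$, which completes the proof of Eq. (6).

*Probability of small balls.* The collision rate satisfies $E|x|\ge E[\varkappa|a|]\ge\langle c\rangle/C\ge\nu_0$, for a constant $\nu_0>0$. For a smooth compactly supported $f(\mathbf c)\ge0$, take $\chi=\int_0^\infty d\tau\,e^{-\nu_0\tau}f(e^{\xi\tau}\mathbf c)$. Then $\xi\,\mathbf c\cdot\nabla\chi=\nu_0\chi-f$, so

$$\langle f\rangle\le\langle|x|\chi(\tilde{\mathbf c})\rangle. \tag{B1}$$

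It is therefore enough to bound the rate at which collisions send $\mathbf c$ into a ball of radius $t$ and arbitrary center $\mathbf c_0$.

Such a collision has $|x|\le C(|\mathbf c-\mathbf c_0|+t)$. It also requires $\mathbf n$ to lie in a set of probability at most $Ct/(|\mathbf c-\mathbf c_0|+t)$. The rate is thus at most $Ct$, and Eq. (B1) implies $\langle c^{-1/2}\rangle\le C$.

In addition, at fixed $\mathbf v,\mathbf n,r,c_1,W_1$, the component $\mathbf c_1\cdot\mathbf n$ must lie in an interval of length $Ct$. By isotropy this component has the arcsine distribution on $[-c_1,c_1]$, so the probability is at most $C(t/c_1)^{1/2}$. Consequently

$$\sup_{\mathbf c_0}\ \operatorname{Prob}\{|\mathbf c-\mathbf c_0|<t\}\le Ct^{3/2}. \tag{B2}$$

*Maxwellian limit.* By Eq. (6), any limit $\mu$ of the distribution of $\mathbf c$ is a stationary solution for elastic hard disks. At fixed $\mathbf n$, its gain term is bounded by the product of two one-dimensional projections of $(1+c)\mu$. These belong to $L^{3/2}$, because the arcsine density has $L^{3/2}$ norm $Cc^{-1/3}$. Thus $\mu$ has a density in $L^{3/2}$ with all moments. Its logarithm is then an admissible test function, and the $H$ theorem gives $\mu=M$.

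A shift by $t$ changes the arcsine density by at most $C(|t|/c_1)^{1/2}$ in $L^1$. Hence $p$ has $L^1$ modulus of continuity $C|t|^{1/2}$. The same is true of the density $p_r$ of $\beta\varkappa(\varkappa\,\mathbf c_1\cdot\mathbf n+rW_1)$ at fixed $r$. Weak convergence and the moment bounds then imply that $p\to p_0$ in $L^1$ with any polynomial weight.

## Appendix C: The hard-disk operators

Write $\chi(\cdot,\cdot)$ for an isotropic function in Cartesian components, and let $\varphi$ be a uniform angle. Then

$$L_p\chi(c)=E\!\int\! db\,p(b)\,|b-c\cos\varphi|\,\big[\chi(c\sin\varphi,b)-\chi(c\sin\varphi,c\cos\varphi)\big].$$

The bracket vanishes where the modulus is singular, so two derivatives in $c$ produce no delta function. Therefore

$$\|L_{p-p_0}\chi\|_{k+1}\le C\|\chi\|_k\int db\,|p-p_0|(1+|b|)^{k+1}. \tag{C1}$$

*Solvability.* One has $L=G_1-\nu$ and $\Lambda=G_1+G_2-G_3-\nu$. The functions $G_1\chi$, $G_2\chi$, and $G_3\chi$ are the averages of $|b-c\cos\varphi|$ multiplied respectively by

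$$\chi(c\sin\varphi,b),\qquad \chi(c\cos\varphi,b_\perp),\qquad \chi(b,b_\perp),$$

with $b$ and $b_\perp$ standard Gaussian. Multiplication by $\nu$ is an isomorphism from $\mathcal C_k$ to $\mathcal C_{k+1}$.

For large $c$, the derivatives of order 0, 1, and 2 of $G_1\chi/\nu$ and of $(G_1+G_2-G_3)\chi/\nu$ are bounded by

$$\|\chi\|_k\,c^k\left[\frac{E\big[|\cos\varphi|(|\sin\varphi|^k+|\cos\varphi|^k)\big]}{E|\cos\varphi|}+o(1)\right].$$

The fraction is smaller than one for $k\ge3$.

On bounded intervals of $c$, the second derivatives are equicontinuous over $\|\chi\|_k\le1$. This needs checking only for the terms containing the Hessian of $\chi$. They are integrals of the radial derivatives $\chi''(R)$ and $\chi'(R)/R$, with $R=(d^2+b^2)^{1/2}$ and $d=c\sin\varphi$ or $c\cos\varphi$. After changing variable from $b$ to $R$, their kernels are continuous in $d$ in weighted $L^1$, by Scheffé's lemma. This gives the equicontinuity.

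A smooth cutoff at large $c$ and the Arzelà–Ascoli theorem now split each of the two operators into a compact part and a strict contraction. Thus $L$ and $\Lambda$ are Fredholm of index zero from $\mathcal C_k$ to $\mathcal C_{k+1}$. They are symmetric with respect to $M$, and their isotropic null spaces are the usual collision invariants, $\{1\}$ and $\{1,c^2\}$. They therefore have bounded right inverses on the functions orthogonal to these invariants.

*A positivity property.* In the energy variable $\tau=c^2/2$, the operator $L$ has a two-dimensional analogue of the Wigner–Wilkins kernel [12]. The average of $|b-c_n|$ over the sign of $b$ is $\max(|b|,|c_n|)$. The rate of jumps from $\tau$ to energies above $t>\tau$ is therefore $e^{-t}\mathcal A(\tau)$, with

$$\mathcal A(\tau)=(2/\pi)^{1/2}E\,e^{\tau\sin^2\varphi}.$$

Detailed balance supplies the downward rates, and

$$L\chi(\tau)=\int_0^\infty dt\,e^{-t}\mathcal A(\min\{t,\tau\})\,[\chi(t)-\chi(\tau)].$$

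Differentiation in $\tau$ gives $\nu'=e^{-\tau}\mathcal A'>0$ and $(L\chi)'=e^\tau(\nu J)'$, where $J=\int_\tau^\infty dt\,e^{-t}\chi'$.

If $L\chi=\bar\nu-\nu$, it follows that $J=\nu^{-1}\int_\tau^\infty dt\,e^{-t}\nu'$. This is a decreasing function, so $\chi$ is increasing. The even part of $H(b)$ then increases with $|b|$. Shifting a centered Gaussian makes its modulus stochastically larger. Hence, for this $\chi$ and every $W$,

$$\frac{W^2}2E\!\int\! db\,p_0\,r^2H''(b+r\rho W)=E\!\int\! db\,p_0\,[H(b+rW)-H(b)]\ge0. \tag{C2}$$

## Appendix D: Moments of the scaled vertical velocity

This Appendix uses only Appendices B and C and the identities (9)–(12), (21), and (26). Fix an even $q\ge4$ and set $U=\langle|u|^{q+1}\rangle^{1/(q+1)}$. Then $1\le U\le C\theta^{-1/2}$, and the goal is $U$-independent control of $\langle u^q\rangle$. Hölder's inequality and $\langle u^2\rangle=1$ give

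$$\langle|u|^jZ^*\rangle\le CU^j\quad(j\le q),\qquad \langle u^2Z^*\rangle\le CU^{1/2}.$$

Put $V_j=U^{j+1/2}+\langle|u|^{j+2}Z^*\rangle$. In particular, $V_0\le CU^{1/2}$ and $V_{q-2}\le CU^q$.

*Covariances.* For $\|\chi\|_k\le1$, expressions (9) and (10) are bounded by $C\theta u^2Z^*$ and $C\theta U^{1/2}Z^*$. Take the supremum over $\|f\|_{k+1}\le1$ in Eqs. (11) and (12). By Eq. (C1), the terms containing $L_{p-p_0}$ can be absorbed in the left sides. For $\psi$ of degree $j\le q$, this leaves

$$|[f]|\le C\theta U^{1/2}\|f\|_{k+1},\qquad |\operatorname{Cov}(f,\psi)|\le C\theta V_j\|f\|_{k+1}. \tag{D1}$$

The first bound is $O(\theta^{3/4})$, and it yields rates in stronger norms. Smoothing a bounded test function on a scale $t$, and using the modulus of continuity of Appendix B, gives

$$\|p_r-p_0\|_{L^1}\le C(t^{1/2}+\theta^{1/2}t^{-1}+\theta^{3/4}t^{-2}),$$

and the same bound for $p$. Smoothing the kernel of $\nu_F=(2/\pi)E|\mathbf c_1-\mathbf c|$ within a distance $t$ of its singularity, and using Eq. (B2), gives $\|\nu_F-\nu\|_4\le C(t^{1/2}+\theta^{3/4}t^{-3})$. Choose $t=\theta^{1/8}$ and insert polynomial weights by the Schwarz inequality. For some $\eta>0$,

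$$\|\nu_F-\nu\|_4+\int db\,\big(|p-p_0|+|p_r-p_0|\big)(1+|b|)^k\le C\theta^\eta. \tag{D2}$$

Now take $f=\nu$ in Eq. (11). By Eq. (D2), expression (9) differs from the nonnegative quantity (C2) by $O(\theta^{\eta}W^2Z^*)$. The remaining terms, and the replacement of $\nu$ by $\nu_F$, are controlled by Eqs. (10), (D1), and (D2). Thus

$$\operatorname{Cov}(\nu_F,u^q)\ge-C\theta U^{q+1/2}-C\theta^{1+\eta}\langle u^{q+2}Z^*\rangle. \tag{D3}$$

*Diffusion.* Suppose that $\ell^2\phi''$ has degree $j\le q-2$, and expand $\phi(\tilde w)$ to fourth order. Since $E[r^3x^3|x|]$ vanishes at $W=0$, the third- and fourth-order terms contribute $O(\epsilon^2U^j/\ell^2)$ to $\mathcal D$. The second-order term is $(3\beta/2\bar\nu)\langle r^2|x|^3\phi''\rangle$, where

$$E[r^2|x|^3]=\tfrac16E|a|^3+O\big(\theta(u^2+U^{1/2})Z^*\big).$$

Applying Eq. (D1) to $E|a|^3$, and using $\langle|a|^3\rangle_M=4\bar\nu$, one obtains

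$$|\mathcal D[\phi]-\langle\phi''\rangle|\le C\theta V_j/\ell^2. \tag{D4}$$

*Nonlinear friction.* The average of $(Y-\varkappa|a|)_+$ over $\mathbf n$ is bounded above and below by multiples of $Y^2/(Y+g)$. For a lower bound on $\Omega$, keep only $WW_1\le0$, $c_1\le2$, and $s,|r|\ge1/2$. For an upper bound, use Eq. (B2) to average $1/g$ over one of the two particles. This gives

$$\Omega\ge\frac{\theta u^2}{CZ},\qquad \langle\Omega\rangle\le C\theta. \tag{D5}$$

*Bound on $\Delta$.* Insert the function (26) in Eq. (21). By Eqs. (D1), (D4), and (D5), for every $\ell\ge1$,

$$\Delta\langle\psi\rangle+\ell^{-2}(1-3\langle\psi\rangle)\le\mathcal E,\qquad \mathcal E\equiv C\theta U^{1/2}.$$

Since $\mathcal E\to0$, one may take $\ell^{-2}=2\mathcal E$. Then $(\Delta-6\mathcal E)\langle\psi\rangle\le-\mathcal E$, while $\langle\psi\rangle\le\gamma/\ell^2=2\gamma\mathcal E$. Therefore

$$\Delta\le C\theta U^{1/2}-\frac1{2\gamma}. \tag{D6}$$

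*Conclusion.* Let $S=\langle u^{q+2}/Z\rangle$. Hölder's inequality gives $S\ge U^{q+2}/C$. Split the last average in Eq. (D3) according to whether $ZZ^*$ is smaller or larger than $\theta^{-\eta/2}$. The first part is at most $\theta^{-\eta/2}S$. The second is bounded, because $|u|\le Z\theta^{-1/2}$ and all moments of $Z$ are bounded. The last term of Eq. (D3) is thus $o(\theta)(S+1)$.

Now insert $\phi=u^q/q$ in Eq. (21). Equations (D3)–(D6) yield

$$\theta\Big[\frac{U^{q+2}}C-CU^{q+1/2}\Big]+\frac1\gamma\Big[\frac12\langle u^q\rangle-(q-1)\langle u^{q-2}\rangle\Big]\le0.$$

At least one of the two brackets is nonpositive, and either possibility bounds $\langle u^q\rangle$. Since $q$ is arbitrary, Eq. (7) follows. Then $U$ and $V_j$ are bounded, so Eq. (D1) reduces to Eq. (13), and Eq. (D4) to the estimate of $\mathcal D$ used in Sec. IV.
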